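# A Short Proof of the Optimal Learning-Augmented Trade-off for Online Bidding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Learning-augmented algorithms for online bidding must trade robustness against consistency. Lee, Lee, Lee, Shin, and Yun recently determined the Pareto-optimal trade-off for randomized algorithms. We give a short, self-contained proof of their theorem for the entire range of robustness. Both directions rest on one potential function, whose derivative is the weighted slack in the robustness constraint. The potential vanishes along the optimal bidding profile below the prediction, which shows that this profile is positive. It is monotone for every robust algorithm, which gives the matching lower bound. The reduction from arbitrary algorithms to profiles is a single application of Jensen's inequality.

## 1 Introduction

A *learning-augmented algorithm* receives a prediction about its input but cannot rely on it [LV21, PSK18]. Its *consistency* is its competitive ratio when the prediction is correct, and its *robustness* is its competitive ratio under arbitrary predictions. The basic question is which pairs of guarantees can be achieved together.

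In *online bidding*, an algorithm places increasing bids until one of them reaches a hidden target, and it pays for all of them. Without predictions, the best competitive ratio is $4$ for deterministic algorithms and $e$ for randomized ones [CKNY08]. With a prediction of the target, the deterministic trade-off was determined in [ADJKR24, SLLA25]. For randomized algorithms, Shin et al. [SLLA25] and Angelopoulos and Simon [AS25] gave upper and lower bounds that did not meet.

Lee, Lee, Lee, Shin, and Yun [LLLSY26] closed this gap by describing an algorithm through a monotone function, its *bidding profile*. Independently, Degryse, Zaakour, Dürr, and Angelopoulos [DZDA26] introduced the same device and obtained the same upper bound. Their lower bound uses duality for a family of discretized linear programs and is tight for robustness at least $2/\ln 2$. To our knowledge, the proof in [LLLSY26] is the only earlier one that covers the whole curve.

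### 1.1 Our contributions

We give a simpler proof of the main theorem of [LLLSY26].

**Theorem 1.** *For $s\in(0,1]$, let*

$$
\rho(s):=\frac{e^s}{s}
\qquad\text{and}\qquad
\chi(s):=\begin{cases}(e^s-1)/s, & 0<s<\ln 2,\\ \xi(s)/s, & \ln 2\le s\le 1,\end{cases}
$$

*where $\xi(s)$ is the root of $\xi(2-\ln\xi)=e^s$ in $[1,e]$. Some randomized online bidding algorithm is $\rho(s)$-robust and $\chi(s)$-consistent. This pair is Pareto-optimal: if a randomized algorithm is $R$-robust and $C$-consistent with $R\le\rho(s)$ and $C\le\chi(s)$, then $R=\rho(s)$ and $C=\chi(s)$.*

Several ingredients come from [LLLSY26]: the profiles, the optimal profile itself, the exponential growth bound, the weight $e^{-sx}$, and the integral inequality that determines $\chi(s)$. We prove everything we use. The simplification lies in replacing or removing the technical steps of that proof, as follows.

| Step | Argument in [LLLSY26] | Argument here |
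|---|---|---|
| The optimal profile is positive | Iterate an integral operator, dominate the iterates, compute the mass of the limit, and identify the limit with the profile | The potential is zero, so each value is a positive combination of later values |
| Reduction to tight profiles | A second fixed-point iteration | Not needed, since the potential is monotone |
| Reduction from algorithms to profiles | Aggregate measure, two-sided mass estimates, and comparison of the stopping bids | Jensen's inequality |
| Exponential growth | A convergent sequence of exponents | One infimum |
| Algorithms that have a first bid | A limit of profiles and Fatou's lemma | Treated directly |

The proof uses only elementary real analysis. It needs no separate treatment of $s=1$, and the threshold $\ln 2$ appears only in the evaluation of one integral. The classical lower bound of $e$ is obtained along the way. Appendix A credits the classical ideas behind the individual steps.

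## 2 Preliminaries

**Notation.** We write $y_+:=\max(y,0)$. Every function that we differentiate is locally absolutely continuous, and statements about derivatives hold almost everywhere.

**Problem definition.** An instance consists of a hidden target $T\ge1$ and a known prediction $P\ge1$. For each $P$, an *algorithm* chooses a random unbounded sequence of bids $1\le b_1<b_2<\cdots$. Bids below $1$ can never succeed, so excluding them loses nothing. The algorithm pays $b_1+\dots+b_k$, where $b_k$ is the first bid that is at least $T$. We denote the expected payment by $\mathsf{cost}_P(T)$.

**Performance measures.** An algorithm is *$R$-robust* if $\mathsf{cost}_P(T)\le RT$ for all $P$ and $T$. It is *$C$-consistent* if $\mathsf{cost}_P(P)\le CP$ for all $P$.

**Algorithms and strategies.** Lee et al. also consider *strategies*, which are random increasing sequences $\{b_n\}_{n\in\mathbb Z}$ of positive bids. A strategy faces all targets $T>0$, and the prediction is normalized to $1$. Payments, robustness, and consistency are defined in the same way.

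A robust strategy yields an algorithm with the same guarantees: multiply its bids by $P$ and delete those below $1$. We prove the upper bound for strategies and the lower bound for algorithms, so Theorem 1 holds in both models.

## 3 Pareto-optimal trade-off for online bidding

Section 3.1 recalls bidding profiles and introduces the potential. Section 3.2 proves the upper bound. Section 3.3 extracts a profile from an arbitrary algorithm, and Section 3.4 proves the lower bound.

### 3.1 Bidding profiles and their potential

The classical $e$-competitive strategy bids $e^{n+U}$ for $n\in\mathbb Z$, where $U$ is uniform on $(0,1]$. Following [LLLSY26, DZDA26], we replace the exponential by a general function $G$. The strategy *driven by* $G$ bids $G(n+U)$ for $n\in\mathbb Z$, skipping repeated values.

**Definition 2 (Bidding profile).** A non-decreasing, left-continuous function $G:\mathbb R\to(0,\infty)$ is an *$(R,C)$-bidding profile* if $G\ge1$ on $(0,\infty)$ and

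$$
\int_{-\infty}^{1}G\le C,
\qquad
\int_{-\infty}^{x+1}G\le R\,G(x)\quad\text{for all }x\in\mathbb R .
$$

**Lemma 3.** *An $(R,C)$-bidding profile drives an $R$-robust, $C$-consistent strategy.*

*Proof.* Suppose $G\ge T$ on $(x,\infty)$. The strategy then stops no later than at the point of $\mathbb Z+U$ in $(x,x+1]$, so its expected cost is at most $\int_{-\infty}^{x+1}G$. For consistency, take $T=1$ and $x=0$.

For robustness, take $x:=\sup\{y:G(y)<T\}$. This is finite because $G$ is integrable near $-\infty$ and $RG(y)\ge y+1$ for $y>0$. Left-continuity gives $G(x)\le T$, so the expected cost is at most $RT$. ∎

Robustness is thus a family of inequalities of the form $A(x+1)\le R\,G(x)$, where $A'=G$. The following potential accumulates their slack.

**Lemma 4 (Potential).** *Let $s\in(0,1]$, let $G$ be locally integrable on $\mathbb R$ or on $[0,\infty)$, and let $A$ be an indefinite integral of $G$. Define*

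$$
\Phi(x):=e^{-sx}\left(A(x+1)-\int_0^1e^{s(1-t)}G(x+t)\,dt\right).
$$

*Then*

$$
\Phi'(x)=s\,e^{-sx}\bigl(\rho(s)\,G(x)-A(x+1)\bigr).
$$

*Proof.* Write $\Phi(x)=e^{-sx}A(x+1)-\int_x^{x+1}e^{s(1-y)}G(y)\,dy$ and differentiate. The two terms $e^{-sx}G(x+1)$ cancel, leaving $e^{s(1-x)}G(x)-se^{-sx}A(x+1)$. ∎

In both directions of the proof, evaluating the potential at the prediction leads to the function

$$
D_s(z):=z-\int_0^1\max\bigl(e^{s(1-t)},\,sz\bigr)\,dt,
\qquad s\in(0,1],\quad z>0 .
$$

**Lemma 5.** *The function $D_s(z)$ is continuous, non-decreasing in $z$, and strictly decreasing in $s$. The only zero of $D_s$ in $(0,\rho(s)]$ is $\chi(s)$; in particular, $\chi(s)\le\rho(s)$.*

*Proof.* The first assertion follows from $D_s(z)=\int_0^1\min\bigl(z-e^{s(1-t)},(1-s)z\bigr)\,dt$.

For the second, put $\xi:=sz\in(0,e^s]$. If $\xi\le1$, the maximum in the definition of $D_s$ is always the exponential. Otherwise it switches at $1-t=(\ln\xi)/s$. Integrating gives

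$$
sD_s(z)=h(\xi)-e^s,
\qquad
h(\xi):=\begin{cases}1+\xi,&\xi\le1,\\ \xi(2-\ln\xi),&\xi\ge1.\end{cases}
$$

The function $h$ is continuous and strictly increasing on $[0,e]$, and $h(0)<e^s\le(2-s)e^s=h(e^s)$. Hence $h(\xi)=e^s$ has exactly one root in $(0,e^s]$. Since $h(1)=2$, this root is $e^s-1$ for $s<\ln2$ and $\xi(s)$ otherwise. ∎

### 3.2 Pareto-optimal bidding profile

Together with Lemma 3, the next theorem gives the existence part of Theorem 1.

**Theorem 6.** *A $(\rho(s),\chi(s))$-bidding profile exists for every $s\in(0,1]$.*

*Proof.* Write $\rho:=\rho(s)$, $\chi:=\chi(s)$, and $m:=\max(1,s\chi)$. Define

$$
G(x):=\begin{cases}\max\bigl(1,\,me^{s(x-1)}\bigr),&x>0,\\ A(x+1)/\rho,&x\le0,\end{cases}
\qquad\text{where}\quad
A(x):=\chi+\int_1^xG .
$$

For $x\le0$, the value $A(x+1)$ depends only on $G$ over $[x+1,1]$. So this defines $G$ successively on $(-1,0]$, $(-2,-1]$, and so on. The resulting function is continuous on $(-\infty,0]$ and on $(0,\infty)$, and hence left-continuous.

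*Positivity.* For $0<t\le1$ we have $e^{s(1-t)}G(t)=\max(e^{s(1-t)},s\chi)$. Thus $\Phi(0)=D_s(\chi)=0$ by Lemma 5. By Lemma 4, $\Phi$ is constant on $(-\infty,0]$, and therefore

$$
\rho\,G(x)=A(x+1)=\int_0^1e^{s(1-t)}G(x+t)\,dt
\qquad\text{for all }x\le0. \tag{1}
$$

If $G$ were not positive everywhere, there would be a largest $x\le0$ with $G(x)\le0$. At that point the right-hand side of (1) is positive, a contradiction.

*Monotonicity.* Since $G>0$, the function $A$ is increasing, and so $G$ is increasing on $(-\infty,0]$. Also $G(0)=\chi/\rho\le1$. Hence $G$ is non-decreasing on $\mathbb R$.

*Consistency and robustness.* For $y\le1$ we have $A(y)=\rho G(y-1)>0$, so $\int_y^xG\le A(x)$. Letting $y\to-\infty$ gives $\int_{-\infty}^xG\le A(x)$ for every $x$. As $A(1)=\chi$, it only remains to check that $A(x+1)\le\rho G(x)$. This is an equality for $x\le0$. For $x>0$, the bound $\chi\le m/s$ gives

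$$
A(x+1)=\chi+\frac{m(e^{sx}-1)}{s}\le\frac{me^{sx}}{s}=\rho\,me^{s(x-1)}\le\rho\,G(x). \qquad ∎
$$

### 3.3 From algorithms to profiles

Throughout this subsection, fix an $R$-robust, $C$-consistent algorithm and a prediction $P\ge1$. Since the algorithm has a first bid, its profile will be defined on a half-line.

**Lemma 7.** *There are a non-decreasing function $G:[0,\infty)\to[1,\infty)$ and a point $p\ge0$ such that, with $A(x):=\int_0^xG$,*

- *(a) $A(x+1)\le R\,G(x)$ for all $x\ge0$;*
- *(b) $G(p)\ge P$ and $A(p+1)\le CP$;*
- *(c) $1\le A(1)\le R$.*

*Proof.* Let $n(t)$ be the number of bids smaller than $t$, and let $N(t):=\mathbb E[n(t)]$. The function $N$ is non-decreasing, vanishes on $(0,1]$, and tends to infinity. It is finite because all bids are at least $1$, so that $N(t)\le\mathsf{cost}_P(t)$ for $t\ge1$. Define

$$
G(x):=\sup\{t>0:N(t)\le x\}=\int_0^\infty\mathbf 1_{N(t)\le x}\,dt .
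$$

Then $G$ is non-decreasing with values in $[1,\infty)$. Integrating over $x$ gives $A(x)=\int_0^\infty(x-N(t))_+\,dt$.

Against a target $T\ge1$, the algorithm pays for its first $n(T)+1$ bids. Exactly $(n(T)+1-n(t))_+$ of these bids are at least $t$, and their sum is the integral of this count over $t>0$. By Jensen's inequality,

$$
\begin{aligned}
\mathsf{cost}_P(T)&=\int_0^\infty\mathbb E\bigl[(n(T)+1-n(t))_+\bigr]\,dt\\
&\ge\int_0^\infty\bigl(N(T)+1-N(t)\bigr)_+\,dt=A\bigl(N(T)+1\bigr).
\end{aligned}\tag{2}
$$

Every $T>G(x)$ satisfies $N(T)>x$, so (2) gives $A(x+1)\le RT$. Letting $T\downarrow G(x)$ proves (a). For (b), take $p:=N(P)$ and apply (2) with $T=P$. For (c), use $G\ge1$ and apply (2) with $T=1$. ∎

Condition (a) forces $A$ to grow exponentially.

**Lemma 8.** *We have $R\ge e$, so $R=\rho(\sigma)$ for a unique $\sigma\in(0,1]$. Moreover,*

$$
A(y)\ge e^{\sigma(y-x)}A(x)\qquad\text{for all }0<x\le y .
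$$

*Proof.* Let $c:=\inf_{x>0}G(x)/A(x)$. By (a), $c\ge1/R>0$. Integrating $(\ln A)'\ge c$ gives $A(y)\ge e^{c(y-x)}A(x)$ for $0<x\le y$. In particular,

$$
R\,G(x)\ge A(x+1)\ge e^cA(x)\qquad\text{for all }x>0 .
$$

Dividing by $A(x)$ and taking the infimum yields $R\ge e^c/c\ge e$. The function $\rho$ decreases strictly from $\infty$ to $e$ on $(0,1]$. Hence $\sigma$ exists and is unique, and $e^c/c\le\rho(\sigma)$ forces $c\ge\sigma$. ∎

### 3.4 Matching lower bound

We now compare the potential at the prediction with the potential at the start. Using a parameter $s$ slightly below the growth rate $\sigma$ makes the starting value negligible.

**Theorem 9.** *If an $R$-robust, $C$-consistent algorithm exists, then $R=\rho(\sigma)$ for some $\sigma\in(0,1]$, and $D_\sigma(C)\ge0$.*

*Proof.* Lemma 8 provides $\sigma$, which depends only on $R$. Fix $s\in(0,\sigma)$, so that $R\le\rho(s)$. For a prediction $P$, take $G$, $A$, and $p$ from Lemma 7, and put $z:=A(p+1)/P\le C$.

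By (a) and Lemma 4, $\Phi$ is non-decreasing on $[0,\infty)$. Together with (c), this gives $\Phi(p)\ge\Phi(0)\ge-e^sA(1)\ge-eR$. Multiplying by $e^{sp}/P$, we obtain

$$
z-\frac1P\int_0^1e^{s(1-t)}G(p+t)\,dt\;\ge\;-\frac{eR\,e^{sp}}{P}. \tag{3}
$$

For $0\le t\le1$, we have $G(p+t)\ge P$ by (b). By (a) and Lemma 8, we also have

$$
G(p+t)\ge\frac{A(p+1+t)}{\rho(s)}\ge\frac{e^{st}A(p+1)}{\rho(s)}=sz\,e^{s(t-1)}P .
$$

So the left-hand side of (3) is at most $D_s(z)\le D_s(C)$. On the right-hand side, (c), Lemma 8, and (b) give $e^{\sigma p}\le e^{\sigma p}A(1)\le A(p+1)\le CP$. Hence

$$
D_s(C)\ge-\frac{eR\,(CP)^{s/\sigma}}{P}\qquad\text{for every }P\ge1 .
$$

Letting $P\to\infty$ gives $D_s(C)\ge0$, and letting $s\uparrow\sigma$ finishes the proof. ∎

*Proof of Theorem 1.* The algorithm is given by Theorem 6 and Lemma 3. Suppose that an $R$-robust, $C$-consistent algorithm has $R\le\rho(s)$ and $C\le\chi(s)$. Write $R=\rho(\sigma)$ as in Theorem 9, so that $\sigma\ge s$. By Theorem 9 and Lemma 5,

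$$
0\le D_\sigma(C)\le D_s(C)\le D_s(\chi(s))=0 ,
$$

and equality holds throughout. Strict monotonicity in the parameter gives $\sigma=s$, that is, $R=\rho(s)$. Uniqueness of the zero of $D_s$ in $(0,\rho(s)]$ gives $C=\chi(s)$. ∎

## 4 Conclusion

The optimal randomized trade-off for online bidding follows from one application of Jensen's inequality, a growth estimate, and a potential shared by the upper and lower bounds. Lee et al. also give bounds for learning-augmented linear search and conjecture that their strategy for it is optimal. We have not addressed that problem, and it would be interesting to know whether the same tools settle it.

## Appendix A Further related work

The proof relies on no result from the works cited here, but it borrows several of their ideas.

The potential of Lemma 4 is a local form of the weighted integration by parts that [LLLSY26] perform for tight profiles. It is also an instance of the classical pairing between a delay equation and its adjoint [HV93, Whe90]. Deducing positivity from an identity such as (1) is the standard argument for Dickman's function [Ten15, Chapter III.5]. Arguments like that of Lemma 8, which feed an extremal growth rate back into a delay inequality, are common in oscillation theory [GL91].

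Reductions from bidding strategies to profiles appear in both [LLLSY26] and [DZDA26]. Inequality (2) is a form of the bathtub principle, proved through the layer-cake formula; see [LL01] for both. The bound $R\ge e$ was first proved by Chrobak et al. [CKNY08] using linear programming duality.
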